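\documentclass[twocolumn,pra,aps,eqsecnum]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\renewcommand{\vec}[1]{\bm{#1}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Casimir--Polder phase of fullerene molecules at gratings of
finite thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Casimir--Polder coefficients of $\mathrm{C}_{60}$ and
$\mathrm{C}_{70}$ are known for infinite planes, whereas matter-wave
interferometers measure the potential integrated along a path through
a finite grating. We relate the two to all orders in the
susceptibility. In the nonretarded and thermal regimes, we prove that
the pairwise sum normalised to the planar coefficient underestimates
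the phase for every grating profile, and we give the optimal upper
bound. For a rectangular wall, we obtain the edge correction to the
planar result in closed form, for any permittivity in these two
regimes and for a perfect conductor in the retarded regime. Weaker
bounds are derived for all distances and temperatures. When a
fullerene passes a silicon nitride wall whose thickness is ten times
its distance, the nonretarded phase exceeds the planar estimate by
$0.9$--$4\%$. For very thin walls the excess is above $20\%$, twice
the difference between competing treatments of the molecular line
widths.
\end{abstract}

\maketitle


\section{Introduction}
\label{Sec1}

Fullerenes are among the standard test particles of matter-wave
interferometry \cite{Arndt99,Hornberger12}. On its way through a
material grating, each molecule is attracted by the bars and acquires
a phase proportional to the Casimir--Polder (CP) potential integrated
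along its path \cite{Grisenti99,Nimmrichter08}. This phase shapes the
fringes, and it is the quantity from which such experiments infer the
interaction.

Buhmann, Scheel, Ellingsen, Hornberger and Jacob \cite{Buhmann12}
calculated the thermal CP potential of $\mathrm{C}_{60}$ and
$\mathrm{C}_{70}$ for gold and silicon nitride planes, together with
its coefficients $C_3$, $C_4$ and $C_{3T}$. They found that two
treatments of the line widths give values of $C_3$ about $10\%$ apart,
and they proposed to measure the difference. The origin of such
differences in the Markov approximation was later analysed in
Ref.~\cite{Intravaia16}. A test at this level requires control of the
step from a plane to a grating.

That step is usually taken by switching on the planar potential inside
the slit, or by a pairwise sum \cite{Hamaker37} normalised to the
planar result \cite{Mostepanenko88,Lonij09,Lecoffre25}. Lonij
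\emph{et al.} \cite{Lonij09} estimated the error of the pairwise sum
for their gratings at $3\%$ by a comparison with a conducting sphere.
It has also been tested against exact results for slabs and spheres
\cite{Bitbol13}. Systematic approaches include expansions in the
dielectric contrast \cite{Golestanian05,Buhmann06} and numerical
scattering methods for gratings \cite{Contreras10} and rounded wedges
\cite{Emig24}. Bruneau \emph{et al.} \cite{Bruneau25} applied a
multiple-scattering expansion on the axis of a slit and stressed that
both standard approximations are uncontrolled. Venkataram
\emph{et al.} \cite{Venkataram20} derived rigorous bounds on CP forces
in terms of a domain enclosing the body. These do not resolve the
profile within that domain. We know of no earlier result that fixes
the sign or the optimal size of the error in the phase.

In this article we determine both, and we calculate the first
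correction to the planar result of Ref.~\cite{Buhmann12}.
Section~\ref{Sec2} sets up the phase as a variational problem.
Section~\ref{Sec3} contains the optimal bounds for arbitrary profiles,
Eq.~(\ref{main}), the edge term of a rectangular wall,
Eqs.~(\ref{edge})--(\ref{wallbounds}), and their counterparts with
retardation, Eqs.~(\ref{allfreq}), (\ref{retbounds}) and
(\ref{edge4}). It ends with values for the fullerenes.
Section~\ref{Sec4} summarises the results and their limits.


\section{Basic equations and parameters}
\label{Sec2}

We first write the potential in variational form, then reduce its line
integral to plane waves, and finally collect the planar data that we
need.


\subsection{Thermal Casimir--Polder potential and phase}
\label{Sec2A}

An isotropic molecule, treated as a point dipole, is placed near a
homogeneous non-magnetic body of permittivity $\ep(\omega)$ at
temperature $T$. Following Ref.~\cite{Buhmann12}, we retain the
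electronic transitions, for which the potential is nonresonant:
\begin{equation}
\label{U}
U(\vec{r})=-\frac{k_\mathrm{B}T}{\ep_0}
 \sideset{}{'}\sum_{j=0}^\infty\alpha_j\,t_j(\vec{r}).
\end{equation}
The sum runs over the Matsubara frequencies
$\xi_j=2\pi jk_\mathrm{B}T/\hbar$, with half weight for $j=0$.
Depending on the damping model, $\alpha_j$ is $\alpha(\mi\xi_j)$ or
$\frac{1}{2}[\alpha(\mi\xi_j)+\alpha(-\mi\xi_j)]$. We use only
$\alpha_j>0$, so our results hold for both.

At a fixed frequency we drop the index $j$ and write
\begin{equation}
\zeta=\frac{\xi}{c},\quad\ep=\ep(\mi\xi),\quad\chi=\ep-1>0,\quad
\Delta=\frac{\ep-1}{\ep+1}.
\end{equation}
In free space, a polarisation $\vec{P}$ produces the field
$-\Gamma\vec{P}/\ep_0$. For a wave vector $\vec{Q}$,
\begin{equation}
\label{Gamma}
\Gamma(\vec{Q})=\frac{\vec{Q}\vec{Q}+\zeta^2}{Q^2+\zeta^2},
\qquad 0\le\Gamma\le1.
\end{equation}
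Let $\Gamma_B$ be this operator restricted to the body. The standard
scattering representation \cite{Kenneth08,Venkataram20} reads
\begin{equation}
\label{t}
t(\vec{r})=\sum_{a=1}^3\cT[\Gamma(\cdot,\vec{r})\vec{e}_a],
\end{equation}
where, for an incident field $\vec{F}$,
\begin{align}
\cT[\vec{F}]&=\langle\vec{F},(\chi^{-1}+\Gamma_B)^{-1}\vec{F}\rangle
 \notag\\
\label{var}
&=\max_{\vec{P}}\bigl\{2\operatorname{Re}\langle\vec{F},\vec{P}\rangle
 -\langle\vec{P},(\chi^{-1}+\Gamma)\vec{P}\rangle\bigr\}.
\end{align}
The scalar products are integrals over the body, and $\vec{P}$
vanishes outside it. This is the variational principle of Hashin and
Shtrikman \cite{Hashin62} with vacuum as the reference medium. It shows
that $t$ increases with $\chi$ and with the body, as is well known
\cite{Kenneth08,Venkataram20}. Perfect conductors, and the $j=0$ term
of a metal, are understood as the monotone limit $\chi\to\infty$.

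Define the depolarisation factor
$N=\langle\vec{F},\Gamma_B\vec{F}\rangle/\|\vec{F}\|^2$. Then
\begin{equation}
\label{chord}
\frac{1}{\chi^{-1}+N}\le\frac{\cT[\vec{F}]}{\|\vec{F}\|^2}
 \le\chi-\frac{\chi^2}{\ep}\,N.
\end{equation}
The lower bound follows from the trial $\vec{P}\propto\vec{F}$. The
upper bound holds because the convex function
$(\chi^{-1}+\lambda)^{-1}$ lies below its chord on $0\le\lambda\le1$,
an interval that contains the spectrum of $\Gamma_B$.

For a half space at distance $d$, Eq.~(\ref{t}) gives
\begin{equation}
\label{plane}
t_\infty(d)=\frac{1}{4\pi}\int_\zeta^\infty\dif\kappa\,
 \me^{-2\kappa d}\bigl[(2\kappa^2-\zeta^2)r_p+\zeta^2|r_s|\bigr]
\end{equation}
with $\kappa_1^2=\kappa^2+\chi\zeta^2$ and
\begin{equation}
r_p=\frac{\ep\kappa-\kappa_1}{\ep\kappa+\kappa_1},\qquad
|r_s|=\frac{\kappa_1-\kappa}{\kappa_1+\kappa}\le r_p.
\end{equation}
The resulting potential $U_\infty(d)$ is that of
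Ref.~\cite{Buhmann12}.

Two of its three asymptotic regimes are electrostatic. In the
nonretarded regime one sets $\zeta=0$ in every term of Eq.~(\ref{U}),
while keeping $\ep(\mi\xi_j)$. In the thermal regime only $j=0$ is
kept. We treat both together by writing
\begin{equation}
\label{avg}
\av{f}=\frac{k_\mathrm{B}T}{8\pi\ep_0}\sideset{}{'}\sum_j
 \alpha_jf(\Delta_j),
\end{equation}
with the sum over all $j$ or over $j=0$, respectively. Since
$t_\infty=\Delta/(8\pi d^3)$ at $\zeta=0$, the planar coefficient is
$C_3=\av{\Delta}$. In the thermal regime this stands for $C_{3T}$.

The molecule now moves with velocity $v$ along the $x$ axis. The
grating bars are parallel to the $y$ axis. Their total cross section
$S$ in the $(x,z)$ plane is arbitrary, except that it keeps a positive
distance from the path $z=0$. We denote by $\ell(z)$ the length of
material along the beam direction at the offset $z$, and we assume it
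to be bounded. The eikonal phase is $\Phi/(\hbar v)$ with
\begin{equation}
\label{Phi}
\Phi=-\int\dif x\,U
 =\frac{k_\mathrm{B}T}{\ep_0}\sideset{}{'}\sum_j\alpha_jI_j,\qquad
I=\int\dif x\,t,
\end{equation}
the integrals running over the entire path.


\subsection{Plane-wave decomposition}
\label{Sec2B}

Let $\vec{k}=k(\cos\theta,\sin\theta,0)$, $\kappa^2=k^2+\zeta^2$ and
$\vec{n}=\hat{\vec{z}}\times\hat{\vec{k}}$. For a source
$\vec{r}_0$ in the plane $z=0$, Eq.~(\ref{Gamma}) gives
\begin{equation}
\Gamma(\vec{r},\vec{r}_0)=\int\frac{\dif^2k}{(2\pi)^2}\,
 \frac{\me^{\mi\vec{k}\cdot(\vec{r}-\vec{r}_0)-\kappa|z|}}{2\kappa}
 \bigl(\zeta^2\vec{n}\vec{n}+\vec{w}_\pm\vec{w}_\pm\bigr)
\end{equation}
for $z\gtrless0$, where
$\vec{w}_\pm=\kappa\hat{\vec{k}}\pm\mi k\hat{\vec{z}}$.

The bars conserve $k_y$, and the integral along the path removes all
terms that are off-diagonal in $k_x$. For Fourier components, scalar
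products and $\cT$ therefore refer to the cross section $S$ at fixed
$k_y$. Let $h_\pm$ equal $\me^{-\kappa|z|}$ on the part of $S$ with
$z\gtrless0$ and vanish elsewhere, and put
\begin{equation}
\vec{F}_\pm=\vec{w}_\pm h_\pm\me^{\mi k_xx},\qquad
\vec{F}_s=\vec{n}(h_++h_-)\me^{\mi k_xx}.
\end{equation}
Up to the factor $1/(2\kappa)$, dipoles along $\hat{\vec{k}}$,
$\hat{\vec{z}}$ and $\vec{n}$ generate the fields
$\kappa(\vec{F}_++\vec{F}_-)$, $\mi k(\vec{F}_+-\vec{F}_-)$ and
$\zeta^2\vec{F}_s$. Since $\cT$ is a quadratic form, the parallelogram
law yields
\begin{multline}
\label{I}
I=\int\frac{\dif^2k}{(2\pi)^2}\,\frac{1}{4\kappa^2}
 \bigl\{2k^2\cT[\vec{F}_+]+2k^2\cT[\vec{F}_-]\\
 +\zeta^2\cT[\vec{F}_++\vec{F}_-]+\zeta^4\cT[\vec{F}_s]\bigr\}.
\end{multline}
Each $\cT$ is the response of the whole grating, including all
reflections between its bars.


\subsection{Molecular and material properties}
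\label{Sec2C}

We need only two numbers for each material. The first is the static
value $\Delta_0$. It bounds all $\Delta_j$ from above, because
$\ep(\mi\xi)$ decreases with $\xi$ for a passive medium. The static
permittivities in Ref.~\cite{Buhmann12} are $3.87$ for
$\mathrm{SiN}_x$ and $4.10$ for $\mathrm{Si}_3\mathrm{N}_4$, so that
$\Delta_0=0.589$ and $0.608$. For Au, $\Delta_0=1$.

The second is the mean $\bar\Delta=\av{\Delta}/\av{1}$, which is the
ratio of the nonretarded $C_3$ to that of a perfect conductor. The
coefficients tabulated in Ref.~\cite{Buhmann12} give
$\bar\Delta\ge0.265$, $0.356$ and $0.428$ for the three materials.
These are the smallest values, to the tabulated accuracy, over both
fullerenes and both damping models.


\section{Casimir--Polder phase of fullerene}
\label{Sec3}


\subsection{Gratings of arbitrary profile}
\label{Sec3A}

Let $\langle\cdots\rangle_h$ denote the average over $(q,s)$ with
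weight $|\hat{h}(q,s)|^2$, where $\hat{h}$ is the Fourier transform of
$h=h_\pm$ in $(x,z)$. This weight does not depend on $\theta$. The
field $\vec{F}_\pm$ contains the wave vectors
$\vec{Q}=(k_x+q,k_y,s)$. Their components along $\hat{\vec{k}}$ and
$\vec{n}$ are $Q_\parallel=k+q\cos\theta$ and $-q\sin\theta$. By
Eq.~(\ref{Gamma}), the depolarisation factor of $\vec{F}_\pm$ is
\begin{equation}
\label{N}
N=\biggl\langle\frac{1}{Q^2+\zeta^2}
 \biggl[\frac{\kappa^2Q_\parallel^2+k^2s^2}{\kappa^2+k^2}
 +\zeta^2\biggr]\biggr\rangle_h.
\end{equation}

We start with $\zeta=0$. The evanescent wave is then circularly
polarised, so at most half of its intensity is longitudinal with
respect to any real wave vector. Explicitly,
\begin{equation}
\label{g}
N=\frac{1-g}{2},\qquad
g=\biggl\langle\frac{q^2\sin^2\theta}{Q^2}\biggr\rangle_h,
\end{equation}
and $g>0$ whenever $k_y\ne0$. Moreover,
$Q^2\ge k^2+q^2+2kq\cos\theta$ and
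\begin{equation}
\label{ang}
\int_0^{2\pi}\frac{\dif\theta}{2\pi}\,
 \frac{q^2\sin^2\theta}{k^2+q^2+2kq\cos\theta}
 =\frac{q^2}{2\max(k^2,q^2)}\le\frac{1}{2}.
\end{equation}
The angular average of $g$ is thus at most $1/2$, whatever the
profile. Using $\chi^{-1}+1/2=1/(2\Delta)$, the bounds (\ref{chord})
become
\begin{equation}
\label{static}
\frac{2\Delta}{1-\Delta g}\le
 \frac{\cT[\vec{F}_\pm]}{\|\vec{F}_\pm\|^2}
 \le2\Delta\,\frac{1+\Delta g}{1-\Delta^2}.
\end{equation}

Only the first two terms of Eq.~(\ref{I}) survive at $\zeta=0$, and
\begin{equation}
\int\frac{\dif^2k}{(2\pi)^2}\,
 \frac{\|\vec{F}_+\|^2+\|\vec{F}_-\|^2}{2}
 =\frac{3}{16\pi}\int\dif z\,\frac{\ell(z)}{z^4}.
\end{equation}
We insert $g>0$ on the left of Eq.~(\ref{static}) and the angular bound
on the right, and sum over frequencies. This proves our main result.
\emph{For every grating profile, the phase in the nonretarded and
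thermal regimes obeys}
\begin{equation}
\label{main}
3C_3\int\dif z\,\frac{\ell(z)}{z^4}<\Phi
 \le3C_3^+\int\dif z\,\frac{\ell(z)}{z^4},
\end{equation}
\emph{where}
\begin{equation}
\label{Cplus}
C_3^+=\av{\Delta(1+\Delta/2)/(1-\Delta^2)}.
\end{equation}

The left-hand side is exactly the line integral of the normalised
pairwise potential
$-(6C_3/\pi)\int\dif^3r'\,|\vec{r}-\vec{r}'|^{-6}$ used in
Refs.~\cite{Lonij09,Lecoffre25,Bruneau25}. Within nonretarded theory, a
$C_3$ inferred from the phase with this model is therefore always too
large. At each frequency, Eq.~(\ref{main}) confines the ratio of the
exact to the pairwise phase to the range from $1$ to
$(1+\Delta/2)/(1-\Delta^2)$. The bare operator bound
$0\le\Gamma\le1$ would give only $1/(1+\Delta)$ to $1/(1-\Delta)$,
leaving the sign of the error open.

Both constants in Eq.~(\ref{main}) are optimal. Consider the wall
\begin{equation}
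\label{wall}
S=\{0<x<L,\;z<-d\},
\end{equation}
for which $3\int\dif z\,\ell/z^4=L/d^3$. The lower bound is approached
as $L/d\to\infty$, by Eq.~(\ref{wallbounds}) below. For $L/d\to0$, the
weight $|\hat{h}|^2$ escapes to $|q|\to\infty$, where
$\Gamma\to\hat{\vec{x}}\hat{\vec{x}}$. Choose $\vec{P}=\chi\vec{F}_-$
in Eq.~(\ref{var}), but divide its $x$ component by $\ep$. This
component carries the fraction $\frac{1}{2}\cos^2\theta$ of the
intensity, or $1/4$ on average. The averaged trial value of
$\cT/\|\vec{F}_-\|^2$ therefore tends to
\begin{equation}
\frac{3\chi}{4}+\frac{\chi}{4\ep}
 =2\Delta\,\frac{1+\Delta/2}{1-\Delta^2},
\end{equation}
which is the upper bound. Neither limit depends on $\ep$, so each is
reached at all frequencies at once.

The argument has two further consequences at $\zeta=0$. First,
restricting $\vec{P}$ in $\cT[\vec{F}_\pm]$ to the side $z\gtrless0$
shows that the phase in a slit is at least the sum of the phases
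produced by its two sides separately. Second,
$\langle\vec{P},\Gamma\vec{P}\rangle\le\|\vec{P}\|^2/2$ holds for any
scalar profile multiplying $\vec{w}_\pm$. The trial
$\vec{P}=2\Delta(x,z)\vec{F}_\pm$ thus extends the lower bound to
coated bars, with each volume element weighted by its own $C_3$.

We now restore retardation and put $u=\zeta/\kappa$. Replacing
$\kappa^2Q_\parallel^2+k^2s^2$ by $\kappa^2Q^2$ in Eq.~(\ref{N}) gives
\begin{equation}
N\le\frac{1}{2-u^2}+\frac{1-u^2}{2-u^2}
 \biggl\langle\frac{\zeta^2}{Q^2+\zeta^2}\biggr\rangle_h.
\end{equation}
In position space, the last average is a double integral of
$h(x,z)h(x',z')/\|h\|^2$ against a kernel of modulus at most
$\zeta^2K_0(\zeta R)/(2\pi)$. Here $R$ is the distance in the $(x,z)$
plane, and the $x'$ integral of this majorant is
$\zeta\me^{-\zeta|z-z'|}/2$. By symmetry we may take twice the region
$|z'|>|z|$, where we use $h(x',z')\le\me^{-\kappa|z'|}$. Since
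$h\,\me^{-\kappa|z|}=h^2$, the average is at most
$\zeta/(\kappa+\zeta)$. Hence $N\le(1+u-u^2)/(2-u^2)$.

For a bound in the other direction, we delete $\zeta^2$ from numerator
and denominator in Eq.~(\ref{N}) and replace $\kappa^2Q_\parallel^2$ by
$k^2Q_\parallel^2$. Both steps lower the fraction. By Eq.~(\ref{ang}),
the angular average of $N$ is then at least $(1-u^2)/[2(2-u^2)]$. For
the last two terms of Eq.~(\ref{I}) we simply use $0\le N\le1$.
Equation~(\ref{chord}) now gives $I^-\le I\le I^+$ at every frequency,
with
\begin{multline}
\label{allfreq}
I^\pm=\frac{1}{4\pi}\int\dif z\,\ell(z)\int_\zeta^\infty\dif\kappa\,
 \kappa^3\me^{-2\kappa|z|}\\
\times\bigl[(1-u^2)(2-u^2)X^\pm+u^2Y^\pm\bigr],
\end{multline}
where $Y^-=\chi/\ep$, $Y^+=\chi$ and
\begin{equation}
\frac{1}{X^-}=\frac{1}{\chi}+\frac{1+u-u^2}{2-u^2},\qquad
X^+=\chi-\frac{\chi^2}{2\ep}\,\frac{1-u^2}{2-u^2}.
\end{equation}
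Together with Eq.~(\ref{Phi}), this brackets the phase for any profile,
distance and temperature. It reduces to Eq.~(\ref{main}) as
$\zeta\to0$. We do not claim that it is optimal for $\zeta>0$.


\subsection{Edge correction for a rectangular wall}
\label{Sec3B}

For the wall (\ref{wall}) we can go beyond the leading term. At
$\zeta=0$ we define $\gamma_L$ by
\begin{equation}
\label{gammaL}
I=\frac{\Delta}{8\pi}\biggl(\frac{L}{d^3}+\frac{\gamma_L}{d^2}\biggr).
\end{equation}
Both standard approximations set $\gamma_L=0$, whereas
Eq.~(\ref{main}) shows that $\gamma_L>0$. We will prove that, for
$L/d\to\infty$,
\begin{equation}
\label{edge}
\Phi=\frac{C_3L}{d^3}+\frac{C_{3\mathrm{e}}+o(1)}{d^2},\qquad
C_{3\mathrm{e}}=\av{\Delta\gamma(\Delta)},
\end{equation}
with
\begin{multline}
\label{gamma}
\gamma(\Delta)=\frac{2}{2-\Delta^2}\biggl[\Delta
 -\frac{2}{\pi}(2-2\Delta+\Delta^2)\\
\times\sqrt{\frac{2+\Delta}{2-\Delta}}\,
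 \arcsin\frac{\Delta}{2}\biggr].
\end{multline}
We will also prove that, for every $L$,
\begin{equation}
\label{wallbounds}
\Delta\biggl(1-\frac{2}{\pi}-\frac{d^2}{2L^2}\biggr)\le\gamma_L
 \le\gamma(\Delta)+2(1+\Delta)\frac{d^2}{L^2}.
\end{equation}
The function $\gamma$ starts as $(1-2/\pi)\Delta+\Delta^2/\pi+\ldots$
and rises to $2-2/\sqrt{3}\approx0.845$ for a perfect conductor. In
effect, the wall is thicker than it appears by the amount $\gamma d$.

We begin with the lower bound. For the wall, the normalised weight in
Eq.~(\ref{g}) is
\begin{equation}
\frac{1-\cos qL}{\pi Lq^2}\,\dif q\;\frac{k}{\pi(k^2+s^2)}\,\dif s.
\end{equation}
With $p_x=k_x+q$ and $p^2=p_x^2+k_y^2$, the $s$ integral gives
\begin{equation}
g=\frac{\sin^2\theta}{\pi L}\int\dif q\,\frac{1-\cos qL}{p(p+k)}.
\end{equation}
We insert this into Eq.~(\ref{static}) and use
$1/(1-\Delta g)\ge1+\Delta g$ and
$\|\vec{F}_-\|^2=kL\me^{-2kd}$. The result is
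$\gamma_L\ge\Delta[G(0)-G(L)]$, where
\begin{equation}
G(L)=\frac{2d^2}{\pi^2}\int\dif^2k\,\dif p_x\,
 \frac{k_y^2\,\me^{-2kd}\cos[(p_x-k_x)L]}{kp(p+k)}.
\end{equation}
For $L=0$, the $p_x$ integral of $1/[p(p+k)]$ equals
$2\operatorname{artanh}(|\cos\theta|)/|k_x|$, so that
\begin{equation}
G(0)=\frac{4}{\pi^2}\int_0^{\pi/2}\dif\theta\,
 \frac{\sin^2\theta}{\cos\theta}\operatorname{artanh}(\cos\theta)
 =1-\frac{2}{\pi}.
\end{equation}
For $L>0$, we write $1/(p+k)=\int_0^\infty\dif b\,\me^{-(p+k)b}$. The
integrals over $p_x$ and $k_x$ then factorise:
\begin{equation}
G(L)=\frac{16d^2}{\pi^2}\int_0^\infty\dif b\int_0^\infty\dif k_y\,
 k_y^2K_0(k_yR_1)K_0(k_yR_2),
\end{equation}
with $R_1^2=L^2+b^2$ and $R_2^2=L^2+(b+2d)^2$. Replacing $R_2$ by
$R_1$ increases the integrand. With
$\int_0^\infty\dif y\,y^2K_0^2(y)=\pi^2/32$, we find
$G(L)\le d^2/(2L^2)$, as required.

For the remaining statements we compare three nested bodies: the wall,
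the quarter space $\{x>0,z<-d\}$, and the half space $\{z<-d\}$. Their
values of $t$ satisfy $t_L(x)\le t_\mathrm{e}(x)\le t_\infty$. The
quarter space is solved exactly in App.~\ref{AppA}, with the result
\begin{equation}
\label{quarter}
\lim_{X\to\infty}\biggl[\int_{-\infty}^X\dif x\,t_\mathrm{e}
 -Xt_\infty\biggr]=\frac{\Delta\gamma(\Delta)}{16\pi d^2}.
\end{equation}
The wall is symmetric about $x=L/2$. Therefore
\begin{multline}
\label{split}
I=Lt_\infty+\frac{\Delta\gamma}{8\pi d^2}
 +2\int_{L/2}^\infty\dif x\,(t_\infty-t_\mathrm{e})\\
 -2\int_{-\infty}^{L/2}\dif x\,(t_\mathrm{e}-t_L),
\end{multline}
and both integrands are non-negative.

To estimate them, note that the maximiser of Eq.~(\ref{var}) for the
electrostatic half space is $\vec{P}=2\Delta\vec{F}$. If a region $A$
is removed, we can use the rest of this polarisation as a trial.
Because $\Gamma\le1$, the loss in $\cT$ is at most
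\begin{equation}
(\chi^{-1}+1)\|2\Delta\vec{F}\|_A^2
 =2\Delta(1+\Delta)\|\vec{F}\|_A^2.
\end{equation}
The three dipole fields have the total intensity $6/(16\pi^2R^6)$ at
distance $R$. Its integral over the region $\{x'<0,z'<0\}$, seen from
a point $x>0$ on the path, is $1/(32\pi x^3)$. Hence
\begin{align}
\label{tail1}
t_\infty-t_\mathrm{e}&\le\frac{\Delta(1+\Delta)}{16\pi x^3}
 &&(x>0),\\
\label{tail2}
t_\infty-t_L&\le\frac{\Delta(1+\Delta)}{8\pi x^3}
 &&(0<x<L/2).
\end{align}
Inserting Eq.~(\ref{tail1}) into Eq.~(\ref{split}) and dropping the
last term gives the upper bound in Eq.~(\ref{wallbounds}).

It remains to show that the last term of Eq.~(\ref{split}) vanishes as
$L\to\infty$. At fixed $x$, $t_L$ increases to $t_\mathrm{e}$, since
trial polarisations of bounded support are dense. The difference never
exceeds $t_\infty$. For $x>0$ it is bounded by Eq.~(\ref{tail2}). For
$x<0$ it is at most $\Delta/(8\pi|x|^3)$, because the quarter space
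lies within the half space $x'>0$. Dominated convergence thus gives
$\gamma_L\to\gamma$. The bound (\ref{wallbounds}) is uniform in
$\Delta\le1$, so we may sum over frequencies and obtain
Eq.~(\ref{edge}).


\subsection{Rectangular wall with retardation}
\label{Sec3C}

The full planar potential also controls the phase outside the
asymptotic regimes. We will show that, \emph{for every material,
distance, thickness and temperature,}
\begin{multline}
\label{retbounds}
-3\int_d^\infty\dif z\,|U_\infty(z)|\le\Phi-L|U_\infty(d)|\\
\le2\int_0^\infty\dif x\,\bigl|U_\infty(\sqrt{d^2+x^2})\bigr|.
\end{multline}

The upper bound follows from monotonicity. Alongside the wall,
$t\le t_\infty(d)$. At a distance $x$ before or behind it, the wall is
contained in a tilted half space at the distance $\sqrt{d^2+x^2}$.

For the lower bound, we use the identity
\begin{equation}
\label{H}
\langle\vec{P},\Gamma\vec{P}\rangle=\min_{\vec{H}}
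 \bigl\{\|\vec{\nabla}\times\vec{H}-\vec{P}\|^2
 +\zeta^2\|\vec{H}\|^2\bigr\},
\end{equation}
with norms taken over all space. It is readily checked in Fourier
space. The minimiser is the scattered magnetic field, in units where
$\vec{\nabla}\times\vec{H}-\vec{P}$ is the scattered electric field.
Equation~(\ref{var}) thereby becomes a maximum over pairs
$(\vec{P},\vec{H})$.

Take the exact pair for an $s$- or $p$-polarised wave incident on the
half space, and let $\tau$ be its value of $\cT$ per unit length in
$x$. We multiply the pair by a real function $f(x)$ that vanishes
outside $0<x<L$, as in the usual localisation formula for
Schr\"odinger operators. The cross term proportional to $ff'$
integrates to zero, so the wall has
\begin{equation}
\cT\ge\tau\int_0^L\dif x\,\bigl[1-(1-f)^2-\lambda^2f'^2\bigr],
\end{equation}
where $\lambda^2=\tau^{-1}\int\dif z\,|\hat{\vec{x}}\times\vec{H}|^2$.
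The choice $f=1-\cosh[(x-L/2)/\lambda]/\cosh[L/(2\lambda)]$ gives
$\cT\ge\tau(L-2\lambda)$.

At the maximum, $\tau$ equals the quadratic part of the functional.
Hence $\tau\ge\zeta^2\int\dif z\,|\vec{H}|^2$, and for $s$ waves we use
the resulting bound $\lambda_s\le1/\zeta$.

For $p$ waves, we measure $z$ from the surface and normalise the
incident magnetic field to $\vec{n}\me^{\kappa z}$. Then
$\tau=2\kappa r_p$. The scattered field points along $\vec{n}$, with
amplitude $r_p\me^{-\kappa z}$ outside and
$r_p\me^{\kappa_1z}-(\me^{\kappa z}-\me^{\kappa_1z})$ inside. The
latter is a difference of two non-negative functions, so its square is
at most the sum of their squares. This gives
\begin{equation}
\int\dif z\,|\vec{H}|^2
 \le\frac{r_p^2+r_s^2}{\kappa(1+|r_s|)}\le\frac{r_p}{\kappa},
\end{equation}
where we have used $|r_s|\le r_p\le1$. Consequently
$\lambda_p\le|\cos\theta|/(\sqrt{2}\kappa)$, whose angular average is
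below $1/(2\kappa)$.

The two polarisations enter Eq.~(\ref{I}) with the same weights as in
Eq.~(\ref{plane}). The deficit $Lt_\infty-I$ is therefore at most the
integral (\ref{plane}) with its bracket replaced by
\begin{equation}
\kappa\bigl[(2-u^2)r_p+2u|r_s|\bigr]
 \le\frac{3}{2\kappa}\bigl[(2\kappa^2-\zeta^2)r_p
 +\zeta^2|r_s|\bigr].
\end{equation}
This inequality follows from $r_p\ge|r_s|$ and $(1-u)^2\ge0$. The
factor $1/(2\kappa)$ amounts to an integration over distance, which
completes the proof of Eq.~(\ref{retbounds}).

In the retarded regime, Au acts as a perfect conductor
\cite{Buhmann12}, and we can again find the edge term exactly. The
dominated-convergence argument of Sec.~\ref{Sec3B} applies once
Eq.~(\ref{tail2}) is replaced by another integrable bound. Let the
molecule be at a distance $x$ from the nearer face. We multiply the
half-space pair of the point dipole by a function $f$ that equals one
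within $x/2$ of the molecule, vanishes beyond $x$, and has
$|f'|\le2/x$. The loss in $\cT$ is at most
\begin{equation}
\|(1-f)(\vec{\nabla}\times\vec{H}-\vec{P})
 -f'\hat{\vec{x}}\times\vec{H}\|^2+\zeta^2\|(1-f)\vec{H}\|^2.
\end{equation}
The scattered fields are those of the image dipole outside the
conductor and minus the incident fields inside. Up to constants, they
are bounded by $\me^{-\zeta R/2}/R^3$ (electric) and
$\me^{-\zeta R/2}/R^2$ (magnetic), where $R$ is the distance from the
molecule. The loss is thus
$O[x^{-3}(1+\zeta^2x^2)\me^{-\zeta x/2}]$, and its frequency integral
is $O(x^{-4})$. With the quarter-space integral from App.~\ref{AppB},
we obtain for $L/d\to\infty$
\begin{equation}
\label{edge4}
\Phi=C_4\biggl[\frac{L}{d^4}+\frac{\gamma_4+o(1)}{d^3}\biggr],\quad
\gamma_4=\frac{4\sqrt{3}}{27}+\frac{103\pi}{2187}\approx0.405.
\end{equation}


\subsection{Values for $\mathrm{C}_{60}$ and $\mathrm{C}_{70}$}
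\label{Sec3D}

The new coefficients are frequency sums of the same type as $C_3$, and
we can bracket them without further integration. The functions
$\gamma(\Delta)$, $\Delta$ and $(1+\Delta/2)/(1-\Delta^2)$ have power
series with non-negative coefficients; for $\gamma$ this is seen from
Eq.~(\ref{gammaint}). If $\phi$ is any of them, then $\phi$ is
increasing and $\Delta\phi$ is convex. Jensen's inequality gives
\begin{equation}
\label{jensen}
\phi(\bar\Delta)\le\frac{\av{\Delta\phi(\Delta)}}{C_3}
 \le\phi(\Delta_0).
\end{equation}
Table~\ref{Tab1} lists the results for the data of Sec.~\ref{Sec2C}.

\begin{table}[t]
\begin{center}
\begin{tabular}{|l||c|c|c|}
\hline
&$\mathrm{SiN}_x$&$\mathrm{Si}_3\mathrm{N}_4$&Au\\
\hline\hline
$C_{3\mathrm{e}}/C_3$, nonretarded
 &$0.12$--$0.35$&$0.17$--$0.37$&$0.22$--$0.85$\\
$C_{3\mathrm{e}}/C_3$, thermal&$0.348$&$0.365$&$0.845$\\
Excess at $L=10d$ [\%]&$0.9$--$3.9$&$1.2$--$4.0$&$1.5$--$8.9$\\
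$C_3^+/C_3$, nonretarded&$1.21$--$1.99$&$1.34$--$2.07$&$\infty$\\
\hline
\end{tabular}
\end{center}
\caption{\label{Tab1}
Geometric corrections for both fullerenes and both damping models. The
ranges follow from Eq.~(\ref{jensen}). The third row is the excess of
the nonretarded phase over $C_3L/d^3$, obtained from the
finite-thickness bounds (\ref{wallbounds}). The last row is the limit
of $\Phi d^3/(C_3L)$ for thin walls.}
\end{table}

These numbers bear on the test proposed in Ref.~\cite{Buhmann12}. The
symmetrised polarisability predicts the larger $C_3$, and the geometric
correction always increases the nonretarded phase. Ignoring it
therefore biases the test towards the symmetrised model. For a silicon
nitride wall with $L\ge10d$, the bias is at most $4\%$ and cannot
imitate a $10\%$ effect. For a gold wall, our bounds allow a bias
comparable to the effect. For silicon nitride walls with $L\ll d$, the
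bias is more than twice as large as the effect.


\section{Summary}
\label{Sec4}

We have extended the planar Casimir--Polder coefficients of the
fullerenes to the phase acquired at a finite grating. In the
nonretarded and thermal regimes, the normalised pairwise sum is a
strict lower bound for every profile. Replacing $C_3$ by $C_3^+$ gives
an upper bound, and neither constant can be improved. For a rectangular
wall, the planar result is the first term of an expansion in $d/L$. We
have found the second term in closed form in both electrostatic regimes
and, for a perfect conductor, in the retarded regime.

Retardation matters for fullerenes at distances of tens of nanometres.
There, Eqs.~(\ref{allfreq}) and (\ref{retbounds}) remain valid but are
less tight, and we have not determined the sign or the exact value of
the edge term. The upper bounds of Secs.~\ref{Sec3B} and \ref{Sec3C}
concern a single wall, while those of Sec.~\ref{Sec3A} cover the
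complete grating. All results assume the eikonal and dipole
approximations and a local material response.


\appendix

\section{Edge coefficient without retardation}
\label{AppA}

The electrostatic wedge is separable by the Kontorovich--Lebedev
transform \cite{Dobrzynski72,Scharstein04}. We recall the solution and
then integrate it along the path.

Let $(r,\varphi)$ be polar coordinates about the edge, with the vacuum
occupying $|\varphi|<3\pi/4$. The Coulomb kernel is
\begin{multline}
\frac{1}{4\pi|\vec{r}-\vec{r}'|}=\frac{1}{\pi^3}
 \int_0^\infty\dif k\int_0^\infty\dif\nu\,\cos k(y-y')\\
\times K_{\mi\nu}(kr)K_{\mi\nu}(kr')
 \cosh\nu(\pi-|\varphi-\varphi'|).
\end{multline}
For $\varphi>|\varphi'|$, the angular factor is the sum of an even
part $\cosh\nu(\pi-\varphi)\cosh\nu\varphi'$ and an odd part
$\sinh\nu(\pi-\varphi)\sinh\nu\varphi'$. In the vacuum, the dielectric
adds
\begin{equation}
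-A_+\cosh\nu\varphi\cosh\nu\varphi'
-A_-\sinh\nu\varphi\sinh\nu\varphi'.
\end{equation}
Inside the wedge, the two parts are multiples of
$\cosh\nu(\pi-\varphi)$ and $\sinh\nu(\pi-\varphi)$. Continuity of the
potential and of $\ep\partial_\varphi$ applied to it at
$\varphi=3\pi/4$ gives
\begin{equation}
A_\pm=\frac{\Delta}{2C\mp\Delta},\qquad C=\cosh\frac{\pi\nu}{2}.
\end{equation}

Write the induced potential as $-W(\vec{r},\vec{r}')$. Using
$\int_0^\infty\dif y\,K_{\mi\nu}^2(y)=\pi^2/(4\cosh\pi\nu)$, we find
$W(\vec{r},\vec{r})=w(\psi)/r$. Here $\psi=3\pi/4-\varphi$ is measured
from the face parallel to the path, and
\begin{equation}
w(\psi)=\frac{1}{4\pi}\int_0^\infty\dif\nu\,
 \frac{2\Delta C\cosh\nu(3\pi/2-2\psi)+\Delta^2}
 {(4C^2-\Delta^2)\cosh\pi\nu}.
\end{equation}
Since $W$ is harmonic in both arguments,
\begin{equation}
t_\mathrm{e}=\vec{\nabla}\cdot\vec{\nabla}'W\big|_{\vec{r}'=\vec{r}}
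 =\frac{1}{2}\nabla^2\frac{w}{r}=\frac{w+w''}{2r^3}.
\end{equation}
On the path, $x=d\cot\psi$ and $r=d/\sin\psi$, so the integrand is a
total derivative. With $X=d\cot\psi_0$,
\begin{equation}
\label{boundary}
\int_{-\infty}^X\dif x\,t_\mathrm{e}
 =\frac{1}{2d^2}\bigl[w'\sin\psi-w\cos\psi\bigr]_{\psi_0}^\pi.
\end{equation}

Near $\psi=0$ we split $w=w_\infty+w_\mathrm{r}$, where
\begin{equation}
w_\infty=\frac{\Delta}{4\pi}\int_0^\infty\dif\nu\,
 \frac{\cosh\nu(\pi-2\psi)}{\cosh\pi\nu}
 =\frac{\Delta}{8\pi\sin\psi}.
\end{equation}
The integrand of $w_\mathrm{r}$ is $O(\me^{-(\pi-2|\psi|)\nu})$, so
$w_\mathrm{r}$ is smooth at $\psi=0$. At the lower limit of
Eq.~(\ref{boundary}), $w_\infty$ contributes exactly $Xt_\infty$. The
limit in Eq.~(\ref{quarter}) is therefore
$[w(\pi)+w_\mathrm{r}(0)]/(2d^2)$. With
$\cosh(3\pi\nu/2)+C=2C\cosh\pi\nu$ and $4C^2=2\cosh\pi\nu+2$, this
gives
\begin{equation}
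\label{gammaint}
\gamma=\int_0^\infty\dif\nu\,
 \frac{2\Delta+\Delta^2\cosh\pi\nu}
 {\cosh\pi\nu\,(\cosh\pi\nu+1-\Delta^2/2)}.
\end{equation}
We decompose the integrand into partial fractions and apply
\begin{equation}
\int_0^\infty\frac{\dif\nu}{\cosh\pi\nu+\cos\eta}
 =\frac{\eta}{\pi\sin\eta}
\end{equation}
with $\eta=\pi/2$ and $\eta=2\arcsin(\Delta/2)$. The result is
Eq.~(\ref{gamma}). Its linear term agrees with the value
$G(0)=1-2/\pi$, which was obtained independently in Sec.~\ref{Sec3B}.


\section{Edge coefficient for a perfect conductor with retardation}
\label{AppB}

Brevik, Lygren and Marachevsky \cite{Brevik98} (see also
Ref.~\cite{Mendes08}) found the retarded potential of an isotropic
particle near a perfectly conducting wedge with vacuum angle $\pi/m$:
\begin{multline}
U=-\frac{C_4}{r^4}\biggl[\frac{m^4}{\sin^4m\psi}
 +\frac{2m^2(1-m^2)}{3\sin^2m\psi}\\
 +\frac{(1-m^2)(m^2+11)}{135}\biggr].
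\end{multline}
The quarter space has $m=2/3$, and
$\dif x/r^4=\sin^2\psi\,|\dif\psi|/d^3$ on the path. We substitute
$\beta=2\psi/3$ and use
$2\sin^2\psi=(1-\cos\beta)(1+2\cos\beta)^2$ to obtain
\begin{align}
\int_0^\pi\dif\psi\,\frac{\sin^2\psi}{\sin^2m\psi}
 &=\frac{9\sqrt{3}}{4},\\
\int_{\psi_0}^\pi\dif\psi\,\frac{\sin^2\psi}{\sin^4m\psi}
 &=\frac{81}{16}\cot\psi_0-\frac{3\sqrt{3}}{2}+O(\psi_0).
\end{align}
The cotangent reproduces the planar term $C_4X/d^4$. In units of
$C_4/d^3$, the finite remainder is
\begin{equation}
-\frac{8\sqrt{3}}{27}+\frac{10\sqrt{3}}{27}+\frac{103\pi}{4374}.
\end{equation}
The wall has two edges, and twice this value is the coefficient
$\gamma_4$ of Eq.~(\ref{edge4}).


\end{document}
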